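\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wqo}{\textsc{wqo}}
\newcommand{\NRA}{\textsc{nra}}
\newcommand{\DRA}{\textsc{dra}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{The WQO dichotomy for Petri nets and register automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

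\begin{abstract}
Petri nets with data and register automata are parametrised by a relational structure of atoms.
The standard algorithms for these models need the atoms to preserve well quasi-orders.
Lasota's WQO Dichotomy Conjecture asserts that over all other homogeneous atoms the standard problems for Petri nets are undecidable.
We prove the conjecture.
For coverability we prove more: over every structure with a finite relational vocabulary, homogeneous or not, the problem is decidable if, and only if, the structure preserves well quasi-orders.
The same condition governs inclusion in one-register automata.
We also find all effective homogeneous atoms over which one can decide whether a one-register automaton is equivalent to a deterministic automaton with $k$ registers: they are those whose binary reduct preserves well quasi-orders.
The lower bounds rest on a structure theorem.
Whenever well quasi-orders are not preserved, there are arbitrarily long sequences of atoms in which each atom is singled out by boundedly many of its predecessors.
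\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models over infinite data domains}\leavevmode

\para{Register automata}
A nondeterministic register automaton (\NRA) reads letters carrying data values, called \emph{atoms}, and compares them with the contents of finitely many registers~\cite{KF94}.
Automata with one register (\NRA$_1$) are special.
When atoms are compared for equality only, inclusion in their languages is decidable~\cite{KF94}, while universality is undecidable with two registers~\cite{DL09}.
Clemente, Lasota and Pi\'orkowski~\cite{CLP22} proved decidability of the \emph{\DRA$_k$ membership problem} for \NRA$_1$, which asks for an equivalent deterministic automaton with $k$ registers.
They extended this to every structure of atoms that is homogeneous, is effective, has least supports, and \emph{preserves well quasi-orders} (\wqo).
The last condition says that finite substructures labelled by a \wqo\ form a \wqo\ under embeddings.

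\para{Petri nets with data}
In a Petri net with data each token carries an atom, and each transition constrains the atoms it consumes and produces.
Coverability, termination and boundedness are decidable for equality atoms and for ordered atoms~\cite{LNORW08}.
Lasota~\cite{Las16} extended decidability of these \emph{standard problems} to all effective homogeneous atoms that preserve \wqo.

\subsection{The dichotomy problem}
In both models, preservation of \wqo\ is what makes the algorithms terminate.
The \emph{WQO Dichotomy Conjecture}~\cite{Las16} says that no other method can do better: if an effective homogeneous structure does not preserve \wqo, then all the standard problems are undecidable for Petri nets over it.
The conjecture is known for graphs and directed graphs, through the classification of the homogeneous ones.
Lasota and Pi\'orkowski~\cite{LP20} proved it for strongly homogeneous cliques with 3-coloured edges, by a case analysis of amalgamation.
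No classification is available in general.
The task is therefore to turn an arbitrary bad sequence of labelled structures, with no visible regularity, into a computing device.

\subsection{Contributions}\leavevmode

\para{Petri nets}
Throughout the paper, $\A$ is a countable structure over a finite relational vocabulary, with relations of any arity.
We prove the conjecture in full.

\begin{thm}\label{thm:dichotomy}
Let $\A$ be homogeneous.
If $\A$ preserves \wqo, then the standard problems for Petri nets with data $\A$ are all decidable.
Otherwise they are all undecidable.
\end{thm}

For coverability, no assumption on the atoms is needed.

\begin{thm}\label{thm:cover}
For every $\A$, coverability for Petri nets with data $\A$ is decidable if, and only if, $\A$ preserves \wqo.
\end{thm}

\para{Register automata}
An \NRA$_1$ sees two atoms at a time.
Hence it only sees the \emph{binary reduct} $\A^{(2)}$, whose relations are the quantifier-free definable relations of $\A$ of arity at most two.

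\begin{thm}\label{thm:incl}
For every $\A$, inclusion of an \NRA\ in an \NRA$_1$ is decidable if, and only if, $\A$ preserves \wqo.
Universality of \NRA$_1$ is decidable if, and only if, $\A^{(2)}$ preserves \wqo.
\end{thm}

We can then replace the sufficient conditions of~\cite{CLP22} by an exact one.

\begin{thm}\label{thm:memb}
Let $\A$ be effective and homogeneous, and let $k\in\N$.
The \DRA$_k$ membership problem for \NRA$_1$ is decidable if, and only if, $\A^{(2)}$ preserves \wqo.
\end{thm}

A reduct of a homogeneous structure need not be homogeneous, so the generality of Theorem~\ref{thm:incl} is used here.

\para{The obstruction}
The upper bounds adapt known arguments; our main contribution is the lower bounds.
They all come from Theorem~\ref{thm:trail}: if $\A$ does not preserve \wqo, then its finite substructures contain arbitrarily long \emph{trails}.
These are sequences in which each element is singled out by boundedly many predecessors.
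A Petri net can guess a trail, check its guess, and use the trail to perform zero tests.

\para{Related research}
The closest results concern undirected graphs and Pouzet's questions on labelled well quasi-orders~\cite{Pou72}.
Daligault, Rao and Thomass\'e~\cite{DRT10} proposed to approach these questions through clique-width.
Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently proved that hereditary graph classes which are \wqo\ with two labels have bounded clique-width.
Dumas and Lopez~\cite{DL26} proved that a hereditary graph class of bounded clique-width either preserves \wqo\ or existentially transduces all paths.
Our proof has the same two stages, but it handles all arities and uses neither result.

We borrow several ideas.
Counting types across a cut goes back to Blumensath~\cite{Blu06}.
The paths in Section~\ref{sec:local} generalise blocking sequences~\cite{BCG98}, and Lemma~\ref{lem:local} plays the role of a small-witness lemma of~\cite{DMT26}.
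Section~\ref{sec:width} is inspired by the study of indiscernibles in monadically dependent theories~\cite{She86,BL21}, and ends with the greedy splitting used for rank-width~\cite{OS06}.
Section~\ref{sec:wqo} adapts the linked decompositions of Geelen, Gerards and Whittle~\cite{GGW02} and the lemma on trees of Robertson and Seymour~\cite{RS90}.

\section{Atoms, types, and cuts}\label{sec:prelim}

\para{Atoms}
Fix $\A$, and a number $r\geq 2$ bounding the arities of its relations.
Substructures are always induced, and we identify them with their domains.
Let $\CC$ be the class of finite structures that embed in $\A$.
A \emph{$\CC$-structure} is a structure all of whose finite substructures are in $\CC$.
We call $\A$ \emph{effective} if $\CC$ is decidable, and \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms.
A homogeneous $\A$ has quantifier elimination, has finitely many orbits of tuples of each length, and embeds every countable $\CC$-structure~\cite{Hod93}.

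A sequence $x_1,x_2,\ldots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\leq x_j$.
A \wqo\ is a quasi-order without infinite bad sequences.
Structures whose elements are labelled from a quasi-order are compared by embeddings that send each element to one with a greater or equal label.
We say that $\A$ \emph{preserves \wqo} if, for every \wqo\ of labels, the labelled members of $\CC$ form a \wqo.
This property survives adding finitely many unary predicates.
The next result serves only to avoid assuming effectiveness.

\begin{thm}[Pouzet~\cite{Pou72}]\label{thm:pouzet}
If $\A$ preserves \wqo, then $\CC$ is defined by finitely many forbidden substructures. In particular, $\A$ is effective.
\end{thm}

\para{Types and ranks}
All types are quantifier-free.
The \emph{type} of a tuple \emph{over} a set $Y$ is the set of atomic formulas with parameters in $Y$ that it satisfies, equalities included.
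Fix a structure $M$, and write $X^c$ for $M\setminus X$.
A tuple is \emph{short} if its length is between $1$ and $r$.
For disjoint $X,Y\subseteq M$, let $\lambda(X,Y)$ be the number of types over $Y$ of short tuples from $X$, plus the number of types over $X$ of short tuples from $Y$.
This is symmetric, and monotone in both arguments.
The \emph{rank} of $X$ is $\lambda(X)=\lambda(X,X^c)$.

A subset $A\subseteq X$ \emph{represents} $X$ if each short tuple from $X$ has the same type over $X^c$ as some tuple from $A$.
When $\lambda(A,B)$ is finite, a set $X$ is \emph{tight} for $(A,B)$ if $A\subseteq X\subseteq B^c$ and $\lambda(X)=\lambda(A,B)$.
Then $X^c$ is tight for $(B,A)$.
By monotonicity, a tight set restricts to a tight set in every substructure containing $A\cup B$.

\begin{fact}\label{fact:rep}\leavevmode
\begin{enumerate}
\item If $A$ represents $X$, then $\lambda(A,Y)=\lambda(X,Y)$ for all $Y\subseteq X^c$.
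\item If $A$ represents $X$ and $A'$ represents $X'$, then $(A\setminus X')\cup A'$ represents $X\cup X'$.
\item Let $A\subseteq X\subseteq B^c$, with $\lambda(A,B)$ finite. Then $X$ is tight if, and only if, $A$ represents $X$ and $B$ represents $X^c$.
\item Every $X$ is represented by at most $r\lambda(X)$ elements. If $X$ is represented by $p$ elements, then $\lambda(X)$ is bounded in terms of $p$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), every type over $Y$ of a short tuple from $X$ is realised in $A$, and parameters from $X$ that distinguish two tuples from $Y$ can be replaced by parameters from $A$.
For (2), replace the part of a tuple lying in $X$ by elements of $A$, and then the part of the result lying in $X'$ by elements of $A'$.
In (3), ``if'' follows from (1).
Conversely, if $X$ is tight then $A$ realises as many types over $B$, and hence over $X^c$, as $X$ realises over $X^c$; the same goes for $B$.
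Point (4) follows from the definitions and (1).
\end{proof}

The next lemma is our substitute for submodularity.

\begin{lem}\label{lem:uncross}
Let $M$ be finite and let $Z$ be tight for $(A,B)$.
\begin{enumerate}
\item If $X\cap B=\emptyset$, then $\lambda(X\cap Z)\leq\lambda(X)$. In case of equality, $X\cup Z$ is tight.
\item Tight sets are closed under union and intersection.
\item A set that is tight for $(A,B)$ in the substructure $Z\cup B$ is tight in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Fact~\ref{fact:rep} throughout.
(1) As $B\subseteq X^c$ represents $Z^c$, the set $X^c$ represents $Z^c\cup X^c$.
Thus $\lambda(X\cap Z)=\lambda(X\cap Z,X^c)\leq\lambda(X)$.
In case of equality $X\cap Z$ represents $X$, so $A$ represents $X\cup Z$, and $\lambda(X\cup Z)=\lambda(A,(X\cup Z)^c)\leq\lambda(Z)$.
(2) If $X$ is tight, equality holds in (1) by monotonicity.
(3) If $Y$ is such a set, then $(Z\setminus Y)\cup B$ represents $Y^c$ in $M$, so $Y$ has the same rank in both structures.
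\end{proof}

\section{Petri nets and register automata}

A \emph{constraint} is a quantifier-free formula over the vocabulary of $\A$.
Over homogeneous atoms, first-order constraints give nothing more.

\para{Petri nets with data}
A net has finitely many places and transitions.
A \emph{token} is a place paired with an atom, and a \emph{marking} is a finite multiset of tokens.
A transition has finitely many input and output variables, each attached to a place, and a constraint on these variables.
It fires under a valuation satisfying the constraint, by removing the input tokens and adding the output tokens.
Initial markings are likewise given by variables attached to places and a constraint.
The \emph{standard problems} are the following.
\begin{itemize}
\item \emph{Coverability:} does some reachable marking include a target marking, specified in the same way? A special case asks whether a given place can be marked.
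\item \emph{Termination:} are all runs finite?
\item \emph{Boundedness:} is the size of reachable markings bounded?
\item \emph{Inevitability:} does every maximal run eventually empty a given place?
\end{itemize}

\para{Register automata}
We use the model of~\cite{CLP22}.
An \NRA\ reads words over $\Sigma\times\A$, where $\Sigma$ is finite.
It has finitely many locations, some initial and some final, and finitely many registers, initially undefined.
A rule reads a letter, tests a constraint on the registers and the input atom, stores that atom in some of the registers, and changes the location.
Constraints may also test whether a register is defined.
Atoms are never guessed.
A \emph{configuration} $(p,\mu)$ is a location with a register valuation, and $L_\cA(p,\mu)$ is the language that $\cA$ accepts from it.
A \DRA\ has one initial location, and rules applicable to the same configuration and letter have the same effect.
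We may assume that some rule always applies.
Subscripts give the number of registers.

\section{Decidability for atoms preserving WQO}\label{sec:upper}

The upper bound in Theorem~\ref{thm:dichotomy} is Lasota's theorem~\cite{Las16} combined with Theorem~\ref{thm:pouzet}.
The next lemma gives the upper bounds in Theorems~\ref{thm:cover} and~\ref{thm:incl}.
It is the saturation argument for well-structured systems~\cite{FS01}.
To do without homogeneity, we fix in advance the finite structure in which a run takes place.

\begin{lem}\label{lem:saturation}
If $\A$ preserves \wqo, then coverability, and inclusion of an \NRA\ $\cB$ in an \NRA$_1$ $\cA$, are decidable.
\end{lem}
\begin{proof}
For coverability, let $R_n$ consist of the pairs $(F,m)$, where $F\in\CC$ and $m$ is a marking over $F$ from which the target can be covered in at most $n$ steps using atoms of $F$.
For inclusion, let $R_n$ consist of the triples $(F,c,Y)$, where $F\in\CC$, $Y$ is a set of configurations of $\cA$ over $F$, and some word over $F$ of length at most $n$ can lead $\cB$ to $c$ and leads $\cA$ only into $Y$.
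Order these objects by embeddings that map $m$ into $m'$, respectively $c$ to $c'$ and $Y$ into $Y'$.
Tokens and configurations of $\cA$ carry at most one atom, so both orders are \wqo s.

The sets $R_n$ are upward closed and increase with $n$, so $R_n=R_{n+1}$ for some $n$.
We can find such an $n$, because the minimal elements of each $R_n$ have computably bounded size and $\CC$ is decidable.
As $R_{n+1}$ is a function of $R_n$, the sequence is constant from then on.
Hence, if there is a covering run or a counterexample to inclusion, there is one of length at most $n$. This can be checked.
\end{proof}

The algorithm is uniform in a decision procedure for $\CC$.
It also works when the automata start in given finite sets of configurations whose atoms are named by unary predicates: require $F$ to contain the named atoms.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:memb}]
As in~\cite{CLP22}, we bound the size of a deterministic acceptor and test all candidates.

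Suppose that $L(\cA)=L(\cB)$ for a \DRA$_k$ $\cB$.
Store the type of the valuation in the location, and delete unreachable locations.
Now for each $p$ the valuations $\mu$ with $(p,\mu)$ reachable form one orbit.
For such $(p,\mu)$, let $Y$ be the set of configurations $c$ of $\cA$ with $L_\cA(c)\subseteq L_\cB(p,\mu)$.
The set $Y$ determines $L_\cB(p,\mu)$, since this is a left quotient of $L(\cA)$ and thus a union of languages $L_\cA(c)$.
Moreover $Y$ is invariant under automorphisms fixing $\mu$.
The pairs $(\mu,Y)$ with this invariance form a computable finite number $f$ of orbits.
Locations $p,p'$ giving the same orbit satisfy $L_\cB(p,\mu)=L_\cB(p',\mu)$ for all their reachable valuations.
Keep one location for each orbit, including the initial one, and redirect the rules accordingly.
By induction on words this preserves the language, so $f$ locations suffice.

It remains to test $L(\cA)=L(\cB)$ for a given \DRA\ $\cB$, which may use all relations of $\A$.
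Let $\ell$ be the number of orbits of its configurations.
Every reachable configuration is reached by a word shorter than $\ell$.
The two languages are equal if, and only if, they agree on words shorter than $\ell$, and $w^{-1}L(\cA)=v^{-1}L(\cA)$ for all words $w,v$ of length at most $\ell$ leading $\cB$ to the same configuration.
Indeed, the second condition lets us shorten any word of length at least $\ell$ without changing its membership in either language.
There are finitely many orbits of pairs $(w,v)$.
For each of them, compare the quotients by Lemma~\ref{lem:saturation}, applied to $\A^{(2)}$ with the atoms of $w$ and $v$ named.
These expansions preserve \wqo, and they are uniformly effective because $\A$ is effective and homogeneous.
\end{proof}

\section{Trails}\label{sec:trails}

A \emph{$b$-trail} in a structure $M$ is a finite or infinite sequence of distinct elements $y_1,y_2,\ldots$, together with, for each $t>b$, a set $U_t\ni y_t$ and two $r$-tuples $\bar h_t,\bar h'_t$ from $\{y_{t-b},\dots,y_{t-1}\}$, such that:
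\begin{itemize}
\item[(T1)] $|U_t|\leq b$, and each element of $M$ belongs to $U_t$ for at most $b$ values of $t$;
\item[(T2)] $\bar h_t,\bar h'_t$ have the same type over $M\setminus U_t$, but different types over $(M\setminus U_t)\cup\{y_t\}$.
\end{itemize}
We say that $\CC$ \emph{has trails} if, for some $b$, its members contain arbitrarily long $b$-trails.

\begin{exa}
The vertices of a path graph form a $4$-trail.
Take $U_t=\{y_{t-3},\dots,y_t\}$.
The vertices $y_{t-2}$ and $y_{t-1}$ look alike from outside $U_t$, and $y_t$ tells them apart.
\end{exa}

In this section we prove our structure theorem.

\begin{thm}\label{thm:trail}
If $\CC$ does not have trails, then $\A$ preserves \wqo.
\end{thm}

The converse also holds, by Lemma~\ref{lem:saturation} and Section~\ref{sec:lower}.
For the rest of this section, assume that $\CC$ does not have trails.

A \emph{decomposition} of a nonempty finite structure $M$ is a binary tree whose nodes are nonempty subsets of $M$.
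The root is $M$, the leaves are singletons, and every inner node is the disjoint union of its two children.
Its \emph{width} is the largest rank of a node.
Theorem~\ref{thm:trail} is deduced in Section~\ref{sec:wqo} from two lemmas.

\begin{lem}\label{lem:local}
For every $k$ there is $D(k)$ with the following property.
Let $M\in\CC$, and let $A,B\subseteq M$ be disjoint and nonempty, with $\lambda(A,B)\leq k$.
If $(A,B)$ has a tight set in every substructure $A\cup B\cup S$ with $|S|\leq D(k)$, then it has one in $M$.
\end{lem}

\begin{lem}\label{lem:width}
The members of $\CC$ have decompositions of bounded width.
\end{lem}

\para{Forcing}
Both proofs assemble trails from small pieces.
In a structure $M$, we say that $X$ \emph{forces} $Y$ with \emph{zone} $O\supseteq X$ and \emph{certificate} $F\supseteq X\cup Y$ if there are $z_1,\dots,z_m\in F$ with $Y\subseteq X\cup\{z_1,\dots,z_m\}$ and the following property.
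For each $l$ there are a set $U\subseteq O$ and two tuples from $X\cup\{z_1,\dots,z_{l-1}\}$ that have the same type over $M\setminus U$, but different types over $(F\setminus U)\cup\{z_l\}$.
Necessarily $z_l\in U$.
Forcings can be concatenated, by taking unions of zones and of certificates.

\begin{clm}\label{clm:assemble}
For every $c$ there is a bound on $|X_0\cup\dots\cup X_n|$, valid in all $\CC$-structures, whenever each $X_{t-1}$ forces $X_t$ with a zone $O_t$ and a certificate $F_t$ such that $|F_t|\leq c$, and $O_t\cap F_s=\emptyset$ for $|s-t|>c$.
\end{clm}
\begin{proof}
Restrict the structure to the union of the certificates.
List $X_0$, as part of step $1$, and then the elements $z_l$ of steps $1,2,\dots,n$, omitting repetitions.
The list includes every $X_t$, and each step contributes at most $c$ elements.
The tuples used in step $t$ lie in $O_t$, so their entries were not listed before step $t-c$.
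They can be given length $r$, by keeping the entries that occur in a distinguishing atomic formula and repeating some of them.
Each zone now has at most $c(2c+1)$ elements, and each element lies in at most $2c+1$ zones.
So the list is a $c(2c+1)$-trail, and its length is bounded.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

We express the existence of a tight set as non-reachability in a graph, and show that long shortest paths would give long trails.

\para{Arrows}
Choose $A_0\subseteq A$ and $B_0\subseteq B$, of size at most $rk$, that represent $A$ and $B$ in the substructure $A\cup B$.
Then $\lambda(A_0,B_0)=\lambda(A,B)$.
For $W\subseteq M\setminus(A_0\cup B_0)$, put $W^+=W\cup A_0\cup B_0$.
A \emph{cut of $W$} is a set that is tight for $(A_0,B_0)$ in the substructure $W^+$.
Let $s=r(k+1)^2$.
Draw an arrow $x\to y$, \emph{witnessed} by $W$, if $|W|\leq s$, $x,y\in W^+$, and every cut of $W$ containing $x$ contains $y$.

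\begin{clm}\label{clm:closed}
If $A_0\subseteq X\subseteq W^+\setminus B_0$ and no arrow leads from $X$ to $W^+\setminus X$, then $X$ is a cut of $W$.
\end{clm}
\begin{proof}
If the rank of $X$ is too large, this is shown by at most $k+1$ short tuples, together with parameters distinguishing pairs of them.
So we may assume $|W|\leq s$.
Every $x\in X$ lies in some cut, as otherwise it has arrows to $B_0$.
By Lemma~\ref{lem:uncross}(2) there is a least such cut.
It is included in $X$, since $x$ has arrows to all its elements.
Thus $X$ is a nonempty union of cuts.
\end{proof}

If $B$ is not reachable from $A$, then the set reachable from $A$ is tight for $(A,B)$ in $M$.
Otherwise take a shortest path $x_0\to\dots\to x_n$ from $A$ to $B$, and an inclusion-minimal witness $W_t$ of each arrow $x_{t-1}\to x_t$.
There is no tight set for $(A,B)$ in $A\cup B\cup W_1\cup\dots\cup W_n$, since it would restrict to a cut of each $W_t$, and so contain $x_n$.
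It therefore suffices to bound $n$ in terms of $k$.
Suppose that $n$ can be arbitrarily large.

\para{The shape of a shortest path}
From now on, indices range over $3,\dots,n-2$. In particular $x_{t-1},x_t\in W_t$.
Let $X$ be a cut of $W_t$ containing $x_{t-1}$, and hence $x_t$.
By Lemma~\ref{lem:uncross}(3), the set $X\cap W_t$ also witnesses the arrow, so by minimality
\begin{equation}\label{eq:all}
\text{every cut of $W_t$ containing $x_{t-1}$ includes $W_t$.}
\end{equation}
Symmetrically, every cut of $W_t$ omitting $x_t$ is disjoint from $W_t$.
Thus $x_{t-1}\to z\to x_t$ for all $z\in W_t$.
Since the path is shortest, for $t'\geq t+3$ the sets $A_0\cup W_t$ and $B_0\cup W_{t'}$ are disjoint, and no arrow leads from the first to the second.
Nor is there an arrow from $A_0$ to any $W_t$, or from any $W_t$ to $B_0$.
Claim~\ref{clm:closed} gives, for every integer $t$,
\begin{equation}\label{eq:gap}
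A_0\cup X\text{ is a cut of }X\cup Y,\quad\text{whenever }X\subseteq\textstyle\bigcup_{v\leq t}W_v\text{ and }Y\subseteq\bigcup_{v\geq t+3}W_v.
\end{equation}

\para{Forcing along the path}
The isomorphism types of the sets $W_t$ over $A_0\cup B_0$ form a word over a finite alphabet depending only on $k$.
These words are arbitrarily long.
By compactness, some uniformly recurrent infinite word has all its factors among their factors.
Hence there is a constant $w$ such that, for arbitrarily many consecutive $t$, the set $W_t$ is isomorphic over $A_0\cup B_0$ to some $W_u$ with $t-w\leq u\leq t-3$.
Work in $M'=A_0\cup B_0\cup\bigcup_v W_v$, and put
\[
X_t=\bigcup_{t-w<v\leq t}W_v,\qquad O_t=\bigcup_{t-w-2\leq v\leq t+2}W_v,\qquad F_t=A_0\cup B_0\cup X_{t-1}\cup W_t.
\]
We show that $X_{t-1}$ forces $W_t$, and so $X_t$, with zone $O_t$ and certificate $F_t$.
This contradicts Claim~\ref{clm:assemble}.

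Let $H\subseteq W_t$ be the part obtained so far; it contains $x_{t-1}$.
Suppose that $Y=W_t\setminus H$ is nonempty.
Let $\bar h$ enumerate $H$, and let $\bar h'$ be its copy in $W_u$.
These tuples have the same type over $A_0\cup B_0$.
They have different types over $A_0\cup B_0\cup Y$: by~\eqref{eq:gap} the set $A_0\cup\bar h'$ is a cut of $\bar h'\cup Y$, while by~\eqref{eq:all} the set $A_0\cup H$ is not a cut of $H\cup Y$.
So there are $Y'\subseteq Y$ and $z\in Y\setminus Y'$ such that the types agree over $A_0\cup B_0\cup Y'$, and differ once $z$ is added.

Put $U=O_t\setminus Y'$. It remains to see that the types agree over $M'\setminus U$.
Parameters from this set lie in $A_0\cup L$, in $B_0\cup R$, or in $Y'$, where $L=\bigcup_{v\leq u-3}W_v$ and $R=\bigcup_{v\geq t+3}W_v$.
By~\eqref{eq:gap} and Fact~\ref{fact:rep}(3), we can replace those in $A_0\cup L$ by elements of $A_0$, keeping their type over $B_0\cup W_u\cup W_t\cup R$.
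Then we can replace those in $B_0\cup R$ by elements of $B_0$, keeping their type over $A_0\cup W_u\cup W_t$.
Only parameters from $A_0\cup B_0\cup Y'$ remain.
Thus $z$ is forced, and Lemma~\ref{lem:local} is proved.

\subsection{Proof of Lemma~\ref{lem:width}}\label{sec:width}

We find a set of finite rank in a highly symmetric limit structure, and transfer it to finite structures by Lemma~\ref{lem:local}.

\para{Arrays}
We call rational numbers \emph{indices}, and automorphisms of $(\Q,<)$ \emph{shifts}.
An \emph{array} is a $\CC$-structure $M$ on which the shifts act by automorphisms, so that each element $y$ has a finite \emph{support}: a set of indices such that every shift fixing it pointwise fixes $y$.
There is then a least support $\supp(y)$~\cite[Section~9]{BKL14}.
The support of a tuple or a finite set is the union of the supports of its elements.
Let $M_i=\{y\mid i\in\supp(y)\}$.
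We write $\bar x^{i\to j}$ for the image of $\bar x$ under a shift that sends $i$ to $j$ and fixes the rest of $\supp(\bar x)$, when there is such a shift.
Finite sets are treated as tuples.

Finite sets $H,N\subseteq M_i$ \emph{interact at $i$} if, for some tuple $\bar p$ from $M\setminus M_i$, the types of $(H^{i\to j},N,\bar p)$ and $(H,N,\bar p)$ differ for indices $j$ arbitrarily close to $i$.
Moving $H$ one way amounts to moving $N$ the other way, so interaction is symmetric.
It is also monotone in $H$ and $N$, and fails if either is empty.
A \emph{link at $i$} is the union $H\cup N$ of an inclusion-minimal interacting pair.
A link has at most $r$ elements.
Because of equality, every singleton in $M_i$ is a link; in larger links $H$ and $N$ are disjoint.
Let $G_i$ be the reflexive graph on $M_i$ in which elements of a common link are adjacent.
All these notions are invariant under shifts.

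\begin{clm}\label{clm:slide}
Suppose that $(\bar x,\bar y)$ and $(\pi\bar x,\bar y)$ have different types, for a shift $\pi$.
Then there are a shift $\sigma$ and an index $\delta$ such that $\sigma\bar x\cap M_\delta$ and $\bar y\cap M_\delta$ interact at $\delta$.
Here $\sigma(i)$ lies weakly between $i$ and $\pi(i)$ for all $i\in\supp(\bar x)$, and $\delta=\sigma(i)$ for one such $i$ with $\pi(i)\neq i$.
\end{clm}
\begin{proof}
Slide the indices of $\supp(\bar x)$ to their images one at a time.
First slide those that decrease, from left to right, and then those that increase, from right to left.
Their order is preserved throughout.
The type can change only when the moving index arrives at or leaves some $\delta\in\supp(\bar y)$.
The entries outside $M_\delta$ then serve as $\bar p$.
\end{proof}

Let $E$ be a link at $i$, and let $J\ni i$ be a nondegenerate closed interval containing no other index of $\supp(E)$.
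For $H\subseteq E$ and $\alpha\in J$, write $H[\alpha]=H^{i\to\alpha}$. For $I\subseteq J$, write $H[I]=\bigcup_{\alpha\in I}H[\alpha]$.

\begin{clm}\label{clm:insep}
If a link at $i$ is partitioned into nonempty sets $E_1,E_2$, then these interact at $i$.
\end{clm}
\begin{proof}
Suppose not.
Let $(H,N)$ be the minimal pair, with parameters $\bar p$, and choose $J$ around $i$ avoiding $\supp(\bar p)$.
Put $H_l=H\cap E_l$ and $N_l=N\cap E_l$.
For indices in $J$, consider the type of
\[
(H_1[\alpha_1],\ N_1[\gamma_1],\ H_2[\alpha_2],\ N_2[\gamma_2],\ \bar p).
\]
By Claim~\ref{clm:slide}, it depends only on the order types of the two pairs $(\alpha_1,\gamma_1)$ and $(\alpha_2,\gamma_2)$.
So we may place these pairs in disjoint subintervals.
By minimality $H_l$ and $N_l$ do not interact, so we may then slide $\alpha_l$ to $\gamma_l$.
The type is therefore constant, although $\bar p$ witnesses that $H$ and $N$ interact.
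\end{proof}

\para{Forcing along links}
Let $O(E,J)$ be the set of elements that, for some $\gamma\in J$, are adjacent in $G_\gamma$ to an element of $E[\gamma]$.

\begin{clm}\label{clm:link}
For $x,z\in E$ and a two-element set $I\subseteq J$, there is a two-element set $I'\subseteq J$ such that $x[I]$ forces $z[I']$ with zone $O(E,J)$.
The certificate has size bounded in terms of $r$. It consists of elements of $E[J]$ and of elements whose supports avoid $J$.
\end{clm}
\begin{proof}
Put $O=O(E,J)$, and let $\emptyset\neq H\subsetneq E$.
By Claim~\ref{clm:insep} there is a minimal $N\subseteq E\setminus H$ interacting with $H$.
Let an atomic formula $\psi$ and parameters $\bar p$ witness this.
After a shift fixing $\supp(E)$, we may assume that $\supp(\bar p)$ avoids $J$.
For $\alpha,\gamma\in J$, the truth value of $\psi(H[\alpha],N[\gamma],\bar p)$ is $e_<$, $e_=$ or $e_>$, according to how $\alpha$ compares with $\gamma$.
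These three values are not all equal.

Suppose that $\psi(H[\alpha],N[\gamma],\bar p)$ and $\psi(H[\beta],N[\gamma],\bar p)$ differ.
We claim that the tuples $H[\alpha],H[\beta]$ force each $y\in N[\gamma]$, with $U=(O\setminus N[\gamma])\cup\{y\}$.
Their types differ over $N[\gamma]\cup\bar p$, which meets $U$ only in $y$.
If they differed over $M\setminus U$, then by Claim~\ref{clm:slide} some $H[\delta]$ with $\delta\in J$ would interact with a set $N'\subseteq M\setminus U$.
Passing to a minimal pair, we get $N'\subseteq O$, hence $N'\subseteq N[\gamma]\setminus\{y\}$ and $\delta=\gamma$.
This contradicts the minimality of $N$.

Now suppose that $H[K]$ has been forced, where $K\subseteq J$ is finite and $|K|\geq2$.
If $e_<=e_>$, we can force $N[K]$, taking $\alpha=\gamma\neq\beta$.
If $e_<\neq e_>$, we can force $N[\gamma]$ for any $\gamma$ strictly between $\min K$ and $\max K$.
Start with $H=\{x\}$ and $K=I$, and keep adding $N$ to $H$.
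If only the first case occurs, we obtain $E[I]$.
Otherwise, when the second case first occurs, force $x'[K']$ for some $x'\in N$ and some $K'$ of size $2r$, and start again from there.
Each of the at most $r-1$ further rounds loses at most the two extreme indices, so two indices remain.
\end{proof}

This yields two restrictions on the graphs $G_i$.

\begin{clm}\label{clm:diam}
In every array, the components of $G_i$ have bounded diameter.
\end{clm}
\begin{proof}
Let $x_0,\dots,x_n$ be a shortest path, with links $E_t\ni x_{t-1},x_t$.
Choose one $J$ suitable for all these links.
By Claim~\ref{clm:link}, there are two-element sets $I_t$ such that $x_{t-1}[I_{t-1}]$ forces $x_t[I_t]$ with zone $O(E_t,J)$.
If this zone meets the certificate of step $s$, then an element of $E_s$ is adjacent in $G_i$ to an element of $E_t$, so $|s-t|\leq3$.
Claim~\ref{clm:assemble} bounds $n$.
\end{proof}

\begin{clm}\label{clm:grid}
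In every array, if $y\in M_i\cap M_j$ and $i\neq j$, then the component of $y$ in $G_i$ is included in $M_j$, or its component in $G_j$ is included in $M_i$.
\end{clm}
\begin{proof}
Suppose not. We build a staircase in a grid of copies of $y$.
Take disjoint open intervals $P\ni i$ and $P'\ni j$ containing no other index of $\supp(y)$.
Let $y[\alpha,\beta]$ arise by moving $i$ to $\alpha\in P$ and $j$ to $\beta\in P'$.
In $G_i$, the element $y$ is connected to an element outside $M_j$, and that element is fixed when $j$ is moved slightly.
By invariance, any $y[\alpha,\beta]$ and $y[\alpha,\beta']$ are thus connected in $G_\alpha$, by a path of bounded length.
The symmetric statement holds too.

Choose disjoint open intervals $P_1<P_2<\cdots$ in $P$ and $P'_1<P'_2<\cdots$ in $P'$.
Consider two-element sets $I\subseteq P_t$, $K\subseteq P'_t$ and $K'\subseteq P'_{t+1}$.
Let $J$ be the convex hull of $I$, and let $O$ be the set of elements whose supports meet $J$.
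Take $\alpha\in I$, $\beta\in K$, $\beta'\in K'$, and a path as above.
After a shift fixing the supports of its ends, the supports of its links meet $J$ only in $\alpha$.
Applying Claim~\ref{clm:link} along the path, we see that $y[I\times\{\beta\}]$ forces $y[I'\times\{\beta'\}]$ with zone $O$, for a two-element $I'\subseteq J$.
A shift fixing $\beta$ and everything outside $P'$ gives the same for the other element of $K'$.
So $y[I\times K]$ forces $y[I'\times K']$ with zone $O$ and a certificate of bounded size.
After a shift fixing $J\cup K\cup K'$ and everything outside $P\cup P'$, the support of the certificate meets $P\cup P'$ only inside $P_t\cup P'_t\cup P'_{t+1}$.

This step leads from $P_t\times P'_t$ to $P_t\times P'_{t+1}$.
A symmetric one leads on to $P_{t+1}\times P'_{t+1}$.
Alternating them for ever contradicts Claim~\ref{clm:assemble}.
\end{proof}

\para{A set of finite rank}
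Let $M$ be an array with an orbit $\{a_i\mid i\in\Q\}$, where $\supp(a_i)=\{i\}$.
Let $Z_i$ be the component of $a_i$ in $G_i$. Note that $\pi Z_i=Z_{\pi(i)}$ for every shift $\pi$.

\begin{clm}\label{clm:comp}
The sets $Z_i$ are pairwise disjoint, and no link meets both $Z_i$ and $Z_i^c$.
\end{clm}
\begin{proof}
Disjointness follows from Claim~\ref{clm:grid}.
Suppose that a link at $j$ has nonempty parts $H\subseteq Z_i$ and $N\subseteq Z_i^c$. Then $j\neq i$.
By Claim~\ref{clm:insep}, some $(H^{j\to j'},N,\bar p)$ and $(H,N,\bar p)$ have different types, where $j'$ is close to $j$ and $\bar p$ avoids $M_j$.
Note that $H^{j\to j'}\subseteq Z_i$.
In both tuples, move $i$ to a close fresh index $i'$ in the entries belonging to $Z_i$, and only in those.
The types do not change, since subsets of $Z_i$ and of $M_i\setminus Z_i$ do not interact at $i$.
So $H^{i\to i'}$ interacts with $N$ at $j$.
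Some $y\in Z_{i'}$ is therefore adjacent in $G_j$ to an element of $N$, which is outside $M_{i'}$.
But $y$ is connected in $G_{i'}$ to $a_{i'}\notin M_j$. This contradicts Claim~\ref{clm:grid}.
\end{proof}

\begin{clm}\label{clm:finite}
$Z_0$ is represented by a finite set.
\end{clm}
\begin{proof}
Suppose not. We build a second array that violates Claim~\ref{clm:grid}.
There are short tuples $\bar x_u$ from $Z_0$, for $u\in\N$, all of the same length, and $r$-tuples $\bar y[u,v]$ from $Z_0^c$, for $u<v$, such that $\bar x_u$ and $\bar x_v$ have different types over $\bar y[u,v]$.
Let the tuple $T_u$ list $a_0$, $\bar x_u$, the links along shortest paths in $G_0$ from $a_0$ to the entries of $\bar x_u$, and parameters witnessing these links.
By Claim~\ref{clm:diam} its length can be bounded.
Passing to a subsequence, we assume that all these objects, and the minimal pairs forming the links, occupy the same positions in every $T_u$.

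Consider finitely many $u$, and indices $\alpha>0$ below all positive indices in the supports concerned. Put $T[\alpha,u]=T_u^{0\to\alpha}$.
The type of a collection of tuples $T[\alpha,u]$ and $\bar y[u,v]$ depends on the $\alpha$'s only through their order.
By Ramsey's theorem and compactness, there is a structure $M'$ made of the entries of tuples $T'[\alpha,u]$ and $\bar y'[u,v]$, for rational $\alpha$ and $u<v$, with two properties:
\begin{itemize}
\item the type of a finite collection of these tuples depends only on the order among the $\alpha$'s and the order among the $u$'s and $v$'s;
\item it is the type of some collection in $M$ with the same two orders.
\end{itemize}
Letting shifts act on all coordinates at once makes $M'$ an array.

For $\delta\neq0$, the links of $T_u$ give links at $0$ in $T'[0,\delta]$.
Indeed, their entries vary with the first coordinate, so they lie in $M'_0$.
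Their witnessing parameters do not vary with it, so the pairs still interact.
To see that the pairs are still minimal, take parameters $\bar p$ outside $M'_0$.
They are fixed when $0$ is moved slightly, so they can be written as entries of tuples $\bar y'[u,v]$ and $T'[\alpha,u]$ with $\alpha\neq0$.
An interaction of a smaller pair over $\bar p$ would thus be reproduced in $M$ at some small positive index, outside the support of the parameters.
It would be an interaction of a shifted copy of the corresponding smaller pair in some $T_u$, which is impossible.
Hence each entry of $\bar x'[0,\delta]$, the part of $T'[0,\delta]$ corresponding to $\bar x_u$, is connected in $G_0$ to the copy of $a_0$.
That copy does not vary with $\delta$, so it is outside $M'_\delta$.

In $M$, moving $0$ to a small $\alpha$ does not change the type of $\bar x_u$ over a given tuple from $Z_0^c$, since $Z_0$ is a component of $G_0$.
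So $\bar x'[0,1]$ and $\bar x'[0,2]$ have different types over $\bar y'[1,2]$.
By Claim~\ref{clm:slide}, for some $\delta\in[1,2]$ an entry of $\bar x'[0,\delta]$ is adjacent in $G_\delta$ to an entry of $\bar y'[1,2]$, which is outside $M'_0$.
This contradicts Claim~\ref{clm:grid} in $M'$.
\end{proof}

\begin{clm}\label{clm:rank}
The set $Z=\bigcup_{i<0}Z_i$ has finite rank.
\end{clm}
\begin{proof}
Close a finite set representing $Z_0$ under shifts, obtaining $R$.
Then $R\cap Z_i$ represents $Z_i$ for each $i$.
Replacing the parts of a tuple one at a time shows that $R\cap Z$ represents $Z$.
Short tuples from $R$ fall into finitely many orbits.
By Fact~\ref{fact:rep}(4), it suffices to show that tuples $\bar x$ and $\pi\bar x$, both from $Z$, have the same type over $Z^c$.
If not, apply Claim~\ref{clm:slide}.
An entry of $\bar x$ in $Z_i$ is sent by $\sigma$ to $Z_{\sigma(i)}$, and $\sigma(i)<0$ because $i,\pi(i)<0$.
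So $\sigma\bar x$ lies in $Z$, and some link meets both $Z$ and $Z^c$.
This contradicts Claim~\ref{clm:comp}.
\end{proof}

\para{Back to finite structures}

\begin{clm}\label{clm:split}
There is $m$ such that for all $M\in\CC$ and $W\subseteq M$ of size $m$, some $Z\subseteq M$ satisfies $|W\cap Z|>r\lambda(Z)$ and $|W\setminus Z|>r\lambda(Z)$.
\end{clm}
\begin{proof}
Otherwise take a counterexample for each $m$, and consider the first-order sentences true in all of them, with $W$ as a unary predicate.
This theory has a model in which $W$ is infinite.
By the Ehrenfeucht--Mostowski theorem~\cite[Chapter~11]{Hod93}, it has a model $M$ generated under Skolem functions by an indiscernible sequence $(a_i)_{i\in\Q}$ of distinct elements of $W$.
Shifts of the generators extend to automorphisms, so $M$ is an array.
Let $Z$ be as in Claim~\ref{clm:rank}, and let $k=\lambda(Z)$.
Choose finite sets $A$ and $B$ representing $Z$ and $Z^c$, each containing more than $rk$ elements of $W$.
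Then $\lambda(A,B)=k$, and $(A,B)$ has a tight set in every $A\cup B\cup S$ with $|S|\leq D(k)$.
The existence of sets of these sizes with these properties is a first-order sentence, so it holds in one of the counterexamples.
There Lemma~\ref{lem:local} gives a tight set, which satisfies the claim. This is a contradiction.
\end{proof}

We now build a decomposition of $M\in\CC$ from the root down.
We maintain that each node is a singleton, or has its complement represented by at most $m$ elements.
By Fact~\ref{fact:rep}(4) this bounds the width.
Let $X$ be a node with $|X|\geq2$, and let $W$ be a smallest set representing $X^c$.
If $|W|<m$, split off any $x\in X$; the complement of the rest is represented by $W\cup\{x\}$.
If $|W|=m$, take $Z$ from Claim~\ref{clm:split}.
By Fact~\ref{fact:rep}(2,4), the complement of $X\cap Z$ is represented by at most $|W\cap Z|+r\lambda(Z)<m$ elements, and similarly for $X\setminus Z$.
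By the choice of $W$, neither set equals $X$. We take them as the children of $X$.
Lemma~\ref{lem:width} is proved.

\subsection{Proof of Theorem~\ref{thm:trail}}\label{sec:wqo}

Let $k$ be the bound from Lemma~\ref{lem:width}.

\para{Linked decompositions}
Call a decomposition \emph{linked} if, for all nodes $A\subseteq V$ such that $(A,V^c)$ has a tight set, some node is tight for $(A,V^c)$.

\begin{clm}\label{clm:linked}
Every nonempty $M\in\CC$ has a linked decomposition of width at most $k$.
\end{clm}
\begin{proof}
Let $n_j$ count the nodes of rank at least $j$, and let $e_j$ count the parent--child pairs of such nodes.
Among decompositions of width at most $k$, take one that minimises $(n_k,e_k,n_{k-1},e_{k-1},\ldots)$ lexicographically.
Suppose that $(A,V^c)$ has tight sets, of rank $\ell$, but all nodes from $A$ up to $V$ have larger rank.
Two sets \emph{cross} if they intersect and neither includes the other.
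Choose a tight $Z$ crossing the fewest nodes.
A crossed node $X$ is included in $V$, and either includes $A$ or is disjoint from it.
Its \emph{pieces} are $X\cap Z$ and $X\cup Z$ in the first case, and $X\cap Z$ and $X\setminus Z$ in the second.

Each piece has smaller rank than $X$.
To see this, apply Lemma~\ref{lem:uncross}(1) to $Z$ and $X$, and then to $Z^c$ and whichever of $X^c,X$ avoids $A$.
The ranks of the pieces are at most $\lambda(X)$, and an equality would make one of $Z\cup X$, $Z\cap X$, $Z\setminus X$ tight.
These sets do not cross $X$.
Nor do they cross a node that $Z$ does not cross, as such a node includes $X\cup Z$ or lies within one cell of the Venn diagram of $X$ and $Z$.
This would contradict the choice of $Z$.

Rebuild the subtree of $V$.
Its new nodes are the nonempty sets among $X\cap Z$ for nodes $X\subseteq V$, $X\cup Z$ for nodes $A\subseteq X\subseteq V$, and $X\setminus Z$ for nodes $X\subseteq V\setminus A$.
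The first kind forms a decomposition of $Z$. The other two form a binary tree with root $V$, whose leaves are $Z$ and singletons.
So we obtain a decomposition, consisting of the uncrossed nodes, $Z$, and the pieces of crossed nodes.

Let $j$ be the maximum of $\ell$ and the ranks of crossed nodes.
The nodes of rank above $j$ are unchanged.
No new parent--child pair arises among them: if a crossed node lay between two of them, then so does one of its pieces, and this has rank below $j$.
If $j>\ell$, then $n_j$ has decreased.
If $j=\ell$, no node from $A$ up to $V$ is crossed. Then $Z$ lies strictly between one of them and its parent, and $e_{\ell+1}$ has decreased.
Both cases contradict minimality.
\end{proof}

\begin{clm}\label{clm:chain}
There is $L$ such that no linked decomposition of width at most $k$ of a member of $\CC$ has nodes $X_0\supsetneq\dots\supsetneq X_L$ with the following property, for some $j$: all nodes from $X_L$ up to $X_0$ have rank at least $j$, and $\lambda(X_{i+1},X_i^c)<j$ for all $i<L$.
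\end{clm}
\begin{proof}
By monotonicity, $\lambda(X_{i'},X_i^c)<j\leq k$ for all $i<i'$.
Let $D=D(k)$.
For large $L$, Ramsey's theorem gives a subchain $Y_0\supsetneq\dots\supsetneq Y_{D+1}$, avoiding the root, on which these values all equal some $\ell<j$.
Put $A=Y_{D+1}$ and $B=Y_0^c$.
A set $S$ of size at most $D$ misses some $Y_i\setminus Y_{i+1}$, and then $Y_{i+1}$ restricts to a tight set in $A\cup B\cup S$.
By Lemma~\ref{lem:local} and linkedness, some node between $A$ and $Y_0$ has rank $\ell$, a contradiction.
\end{proof}

\para{Interfaces and levels}
Consider a sequence of nonempty members of $\CC$ labelled by a \wqo, each with a linked decomposition of width at most $k$.
Going down from the roots, we give each node $X$ a number $f(X)$ and an \emph{interface} $\bar p_X$, which is a tuple of at most $rk$ elements representing $X^c$.
Let $X^\uparrow$ be the nearest proper ancestor of $X$ of rank at most $\lambda(X)$.
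\begin{itemize}
\item If $X^\uparrow$ does not exist or has smaller rank, let $f(X)=0$ and choose any interface.
\item Otherwise, if $\lambda(X,(X^\uparrow)^c)<\lambda(X)$, let $f(X)=f(X^\uparrow)+1$ and choose any interface.
\item Otherwise $(X^\uparrow)^c$ represents $X^c$, by Fact~\ref{fact:rep}(3). Let $f(X)=f(X^\uparrow)$ and $\bar p_X=\bar p_{X^\uparrow}$.
\end{itemize}
Claim~\ref{clm:chain} gives $f(X)<L$.
The \emph{level} of $X$ is the pair $(\lambda(X),f(X))$. There are finitely many levels, and we order them lexicographically.

For nodes of any two of the decompositions, write $X\preceq X'$ if some embedding of $X\cup\bar p_X$ into $X'\cup\bar p_{X'}$ sends $\bar p_X$ to $\bar p_{X'}$ and respects the order of labels on $X$.
On roots this is the order of labelled structures, so it suffices to prove that $\preceq$ is a \wqo.

\begin{clm}\label{clm:order}\leavevmode
\begin{enumerate}
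\item If $X'$ is an ancestor of $X$ of the same level, and no node between them has a smaller level, then $X\preceq X'$.
\item If the children of the nodes in a set $\cS$ form a \wqo, then so does $\cS$.
\end{enumerate}
\end{clm}
\begin{proof}
In (1), $X'$ is reached from $X$ by iterating $\uparrow$, always in the third case. So $\bar p_X=\bar p_{X'}$, and inclusion is the required embedding.

For (2), leaves clearly form a \wqo.
Let $X$ have children $Y,Y'$, and let $\bar y,\bar y'$ be tuples from them of length at most $r$.
The type of $\bar y$ over $\bar p_Y$ determines its type over $Y^c$, and likewise for $\bar y'$.
So the type of $(\bar y,\bar y',\bar p_X)$ is a function of the types of $(\bar y,\bar p_Y)$ and $(\bar y',\bar p_{Y'})$.
There are finitely many such partial functions.
Any infinite sequence of inner nodes from $\cS$ thus contains $X_1$ before $X_2$ with the same function, and with $Y_1\preceq Y_2$ and $Y'_1\preceq Y'_2$.
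The two embeddings, restricted to $Y_1$ and $Y'_1$, together witness $X_1\preceq X_2$.
\end{proof}

\para{A minimal bad sequence}
For a set $\cS$ of nodes, let $\partial\cS$ consist of the children of its members that are not in $\cS$.
We prove that $\cS$ is a \wqo\ whenever $\partial\cS$ is, by induction on the number of levels in $\cS$.
Theorem~\ref{thm:trail} follows by taking all nodes for $\cS$.

The empty set needs no proof. Let $\cS_0$ consist of the nodes of least level in $\cS$.
It suffices to show that $\cS_0$ is a \wqo, since then the induction hypothesis applies to $\cS\setminus\cS_0$.
Otherwise take an infinite bad sequence $X_1,X_2,\ldots$ in $\cS_0$, choosing each $|X_n|$ as small as possible given the earlier terms.
Let $\cT$ be the set of proper descendants of the $X_n$ that are reached from them by paths inside $\cS$.
By Claim~\ref{clm:order}(1), each $Y\in\cT\cap\cS_0$ has an index $n(Y)$ with $Y\preceq X_{n(Y)}$ and $|Y|<|X_{n(Y)}|$.

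Suppose that $Y_1,Y_2,\ldots$ is bad in $\cT\cap\cS_0$.
After dropping a prefix, $n=n(Y_1)$ is least among the $n(Y_i)$.
Then $X_1,\dots,X_{n-1},Y_1,Y_2,\ldots$ is bad, contradicting the choice of $X_n$.
So $\cT\cap\cS_0$ is a \wqo.
As $\partial(\cT\setminus\cS_0)\subseteq\partial\cS\cup(\cT\cap\cS_0)$, the set $\cT\setminus\cS_0$ is a \wqo\ by induction.
All children of the $X_n$ lie in the \wqo\ $\cT\cup\partial\cS$.
This contradicts Claim~\ref{clm:order}(2), and completes the proof of Theorem~\ref{thm:trail}.

\section{Undecidability}\label{sec:lower}

We now prove the lower bounds.
Suppose that $\A$ does not preserve \wqo, so that $\CC$ has trails.
We first turn a trail into a definable successor function.

\subsection{A successor formula}

\begin{lem}\label{lem:succ}
There are a finitely coloured countable $\CC$-structure $M$, distinct elements $y_1,y_2,\ldots$ of $M$, a number $b$, and a quantifier-free formula $\varphi(\bar w,z_1,\dots,z_r)$, which may test colours, with the following property.
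For every $t>b$, the formula $\varphi(y_{t-b},\dots,y_{t-1},\bar z)$ has a solution in $M$, and all its solutions have $z_1=y_t$.
\end{lem}
\begin{proof}
By compactness, some countable $\CC$-structure $M$ has an infinite $b$-trail.
For $t>b$, choose an $r$-tuple $\bar q_t$ over which $\bar h_t,\bar h'_t$ have different types, with first entry $y_t$ and all other entries outside $U_t$.
Draw an edge from each $u\in U_t$ to each entry of $\bar q_t$ other than $u$.
By (T1), out-degrees are at most $br$.
So every finite subgraph has a vertex of degree at most $2br$, and the graph has a proper colouring with $2br+1$ colours.

Let $\varphi$ say that $\bar z$ is coloured like $\bar q_t$, and that $\bar h_t,\bar h'_t$ have different types over $\bar z$.
This refers to bounded information about $t$: the colours of $\bar q_t$, and the positions of $\bar h_t,\bar h'_t$ in $\bar w$.
We store it in a second colour of $y_{t-1}$, so that one formula serves all $t$.
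The tuple $\bar q_t$ is a solution.
By (T2), every solution has an entry $z_j\in U_t$.
As the colouring is proper, $z_j$ equals the $j$th entry of $\bar q_t$. Hence $j=1$ and $z_1=y_t$.
\end{proof}

\subsection{Petri nets}

We reduce from the halting problem for deterministic two-counter machines~\cite{Min67}.
The reduction uses only the fixed formula $\varphi$, and not $M$, which need not be computable.

We describe the net as a nondeterministic program with finitely many variables and bags.
These hold \emph{items}: coloured atoms with a tag from $\{1,\dots,2r\}$.
The program can guess an item, copy a variable, test a constraint on atoms and colours, put a copy of a variable in a bag, or take some item from a bag.
A failed test, or taking from an empty bag, blocks the run.
Such a program is a Petri net, with a place for each control state, and a place for each variable or bag, colour, and tag.
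It starts from one control token, whose atom is irrelevant, and first initialises its variables arbitrarily.
Tags are never tested; they matter only in Section~\ref{sec:reglower}.

\para{Tapes}
A \emph{window} is a $b$-tuple of coloured atoms.
Let $\bar w\cdot z$ be the window obtained from $\bar w$ by dropping the first entry and appending $z$.
The program keeps two windows $\bar s,\bar e$ and bags $Z_0,\dots,Z_r$.
They form a \emph{tape of length $n$} if all these bags hold the same $rn$ items, and there are distinct windows $\bar s=\bar w_0,\dots,\bar w_n=\bar e$ such that
\begin{equation}\label{eq:tape}
\varphi(\bar w_t,\bar z)\ \text{ implies }\ \bar w_t\cdot z_1=\bar w_{t+1},\qquad\text{for all $t<n$ and all $\bar z$ from $Z_0$.}
\end{equation}
Initially $\bar s=\bar e$ is guessed and $n=0$. There are three subroutines.

\emph{Repeat} sets $\bar w:=\bar s$.
While $\bar w\neq\bar e$, it reads some $\bar z$ from $Z_0$, taking and returning one item at a time. It then tests $\varphi(\bar w,\bar z)$, executes a given body, and sets $\bar w:=\bar w\cdot z_1$.
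By~\eqref{eq:tape} it makes at most $n$ iterations.
If it completes, it has made exactly $n$, and has presented each pair $(\bar w_t,\bar w_{t+1})$ to the body.
Copies with separate variables can be nested.

\emph{Enumerate $Z_j$}, for $1\leq j\leq r$, uses Repeat to move $r$ items per iteration from $Z_j$ to a spare bag, executing a given body on each.
A second Repeat moves them back.
If it completes, it has visited every item, since there are exactly $rn$.

\emph{Extend} guesses a coloured atom $z$ and $r$ new items, and puts $\bar w_{n+1}=\bar e\cdot z$.
For each $t\leq n$ it checks that $\bar w_t\neq\bar w_{n+1}$, and checks the implication~\eqref{eq:tape} for all tuples $\bar z$ of old and new items.
This takes one Repeat around nested enumerations of $Z_1,\dots,Z_r$. The case $t=n$ and the new items are handled by finitely many additional copies of the bodies.
It then adds the new items to $Z_0,\dots,Z_r$ and sets $\bar e:=\bar w_{n+1}$.
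If it completes, the result is a tape of length $n+1$, whatever was guessed.

\para{Counters}
We use complementary counters, as in Lipton's construction~\cite{Lip76}.
Each counter has bags $C$ and $C'$, holding $n$ items in total, and its value is the size of $C$.
Before each instruction of the machine, the program calls Extend and adds $z$ to the bag $C'$ of each counter.
An increment moves an item from $C'$ to $C$, and a decrement moves one back.
A zero test uses Repeat to move $n$ items out of $C'$, and again to return them.
It can complete only if $C$ is empty.
Thus every run follows the computation of the machine until it blocks, and spends finitely many steps on each instruction.

\para{The intended run}
Over the structure $M$ of Lemma~\ref{lem:succ} there is a run that blocks only when the machine halts.
It starts with $\bar s=(y_1,\dots,y_b)$.
In the $n$th extension it guesses $z=y_{b+n}$ and picks a solution $\bar z$ of $\varphi(\bar e,\bar z)$.
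Its $j$th new item is $z_j$ with tag $j$, unless this is already in $Z_0$, in which case it is $y_{b+n}$ with tag $r+j$.
By Lemma~\ref{lem:succ} all checks succeed, and Repeat always finds a solution in $Z_0$.
No marking of this run contains two equal tokens.
Every finite prefix of the run can be carried out in $\A$, as $M$ is a $\CC$-structure.
If $\A$ is homogeneous, then $M$ embeds in $\A$, and the whole run can be carried out there.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:dichotomy} and~\ref{thm:cover}]
If the machine halts, then the halting place can be marked, all runs are finite, and markings have bounded size.
If it does not halt, then the halting place is never marked and markings are unbounded; for homogeneous $\A$ there is also an infinite run.
For inevitability, add a marked place that every transition needs and restores, and one more transition that empties it.
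Every maximal run empties this place if, and only if, the original net terminates.
\end{proof}

\subsection{Register automata}\label{sec:reglower}

We encode runs backwards, as in~\cite{DL09,CLP22}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:incl}]
Encode a firing of the net above by a block with one letter for each produced token, followed by one for each consumed token.
A letter carries the token's atom, and names the transition and the variable.
List the blocks from the last firing to the first, and end with a letter producing the initial token.
Call a word \emph{valid} if
\begin{enumerate}
\item it has this format, and its first block marks the halting place;
\item each block satisfies the constraint of its transition;
\item after each letter consuming a token, the next letter concerning the same place and atom exists, and produces that token.
\end{enumerate}
Condition (3) matches consumptions injectively with productions that happened earlier, so a valid word encodes a run.
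If the machine halts, the intended run has a valid encoding, because it never holds two equal tokens.
Thus a valid word exists if, and only if, the machine halts.
A \DRA\ checks (1) and (2), and an \NRA$_1$ accepts the words violating (3).
Hence inclusion is undecidable, even of a \DRA\ in an \NRA$_1$.

If $\A^{(2)}$ does not preserve \wqo, carry out the construction over $\A^{(2)}$.
Require in addition that each block announce, in the finite part of its letters, the type of its atoms.
Condition (2) becomes a regular property of the announcements.
A false announcement shows on at most two positions of a block, so one register detects it.
An \NRA$_1$ therefore accepts exactly the invalid words, and universality is undecidable.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:memb}]
We reduce from universality, following~\cite{Fin06,CLP22}. Note that $\A$ is infinite.
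Let $L$ be an \NRA$_1$ language over $\Sigma$, and let $\sigma,\#$ be fresh symbols.
Consider words
\[
w\,(\#,a)\,(\sigma,a_1)\cdots(\sigma,a_n),\qquad w\in(\Sigma\times\A)^*.
\]
Those in which $w\in L$, or $a_n=a_i$ for some $i<n$, form an \NRA$_1$ language $L'$.
If $L$ is universal, then $L'$ is recognised by a \DRA\ without registers.
Otherwise take $w\notin L$ and distinct $a_1,\dots,a_n$.
The one-letter words in the quotient of $L'$ by the displayed word are exactly the $(\sigma,a_i)$.
If a \DRA$_k$ recognised $L'$, then $\{a_1,\dots,a_n\}$ would be invariant under all automorphisms fixing some $k$ atoms.
Finite sets with this property have bounded size, since there are finitely many orbits of $(k+1)$-tuples.
As $n$ is arbitrary, no \DRA$_k$ recognises $L'$.
\end{proof}

\section{Conclusions}

Preservation of \wqo\ is the exact border of decidability for Petri nets with homogeneous data (Theorem~\ref{thm:dichotomy}).
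For coverability and for inclusion in one-register automata, it is the border over all structures with a finite relational vocabulary (Theorems~\ref{thm:cover} and~\ref{thm:incl}).
For determinisability with a fixed number of registers, only the binary reduct matters, and least supports play no role (Theorem~\ref{thm:memb}).

Theorem~\ref{thm:trail} and Lemma~\ref{lem:succ} do not mention a model of computation, so they may give lower bounds for other models with atoms.
We have not classified termination and boundedness over non-homogeneous atoms.
There, termination depends on more than the finite substructures, as $(\N,<)$ and $(\Q,<)$ show.

\begin{thebibliography}{LNO{\etalchar{+}}08}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BCG98]{BCG98} A.~Bouchet, W.~H. Cunningham, and J.~F. Geelen. Principally unimodular skew-symmetric matrices. \emph{Combinatorica} 18, 1998.

\bibitem[BKL14]{BKL14} M.~Boja\'nczyk, B.~Klin, and S.~Lasota. Automata theory in nominal sets. \emph{Log. Methods Comput. Sci.} 10(3), 2014.

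\bibitem[BL21]{BL21} S.~Braunfeld and M.~C. Laskowski. Characterizations of monadic NIP. \emph{Trans. Amer. Math. Soc. Ser. B} 8, 2021.

\bibitem[Blu06]{Blu06} A.~Blumensath. A model-theoretic characterisation of clique width. \emph{Ann. Pure Appl. Logic} 142, 2006.

\bibitem[CLP22]{CLP22} L.~Clemente, S.~Lasota, and R.~Pi\'orkowski. Determinisability of register and timed automata. \emph{Log. Methods Comput. Sci.} 18(2), 2022.

\bibitem[DL09]{DL09} S.~Demri and R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.} 10(3), 2009.

\bibitem[DL26]{DL26} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. In \emph{LICS 2026}. arXiv:2601.18571.

\bibitem[DMT26]{DMT26} J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.

\bibitem[DRT10]{DRT10} J.~Daligault, M.~Rao, and S.~Thomass\'e. Well-quasi-order of relabel functions. \emph{Order} 27, 2010.

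\bibitem[Fin06]{Fin06} O.~Finkel. Undecidable problems about timed automata. In \emph{FORMATS 2006}.

\bibitem[FS01]{FS01} A.~Finkel and Ph.~Schnoebelen. Well-structured transition systems everywhere! \emph{Theoret. Comput. Sci.} 256, 2001.

\bibitem[GGW02]{GGW02} J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84, 2002.

\bibitem[Hod93]{Hod93} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem[KF94]{KF94} M.~Kaminski and N.~Francez. Finite-memory automata. \emph{Theoret. Comput. Sci.} 134, 1994.

\bibitem[Las16]{Las16} S.~Lasota. Decidability border for Petri nets with data: WQO dichotomy conjecture. In \emph{Petri Nets 2016}, LNCS 9698, 20--36.

\bibitem[Lip76]{Lip76} R.~J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.

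\bibitem[LNORW08]{LNORW08} R.~Lazi\'c, T.~Newcomb, J.~Ouaknine, A.~W. Roscoe, and J.~Worrell. Nets with tokens which carry data. \emph{Fund. Inform.} 88, 2008.

\bibitem[LP20]{LP20} S.~Lasota and R.~Pi\'orkowski. WQO dichotomy for 3-graphs. \emph{Inform. and Comput.} 275, 2020. arXiv:1802.07612.

\bibitem[Min67]{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[OS06]{OS06} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem[Pou72]{Pou72} M.~Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 274, A1677--A1680, 1972.

\bibitem[RS90]{RS90} N.~Robertson and P.~D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48, 1990.

\bibitem[She86]{She86} S.~Shelah. Monadic logic: Hanf numbers. In \emph{Around Classification Theory of Models}, Lecture Notes in Mathematics 1182, Springer, 1986.

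\end{thebibliography}

\end{document}
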